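\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lemma}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\newcommand{\blob}{\quad\rule{5pt}{5pt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\pd}{\partial}
\newcommand{\dOm}{\frac{d\Om}{4\pi}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{\bf Lieb's conjecture for the Wehrl entropy\\ and the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that Bloch coherent states, and no other states,
minimize the Wehrl entropy, for every spin. The Husimi function of a state
is extended to a solution of the wave equation in $3+1$ dimensions.
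Averaging over spheres then expresses the excess entropy as the integral of
a non-negative function. The same computation covers all convex functions
of the Husimi function.
\end{abstract}

\section{Introduction}

Wehrl's entropy \cite{W} measures how widely a quantum state is spread over
classical phase space. Given a density matrix $\rho$ and coherent states
$|z\ra$ that resolve the identity with respect to a measure $dz$, one forms
the Husimi function $Q(z)=\la z|\rho|z\ra$ and sets
\begin{equation}
S_W(\rho)=-\int dz\,Q(z)\ln Q(z).
\end{equation}
For a particle on a line Wehrl expected the minimum to be attained at
coherent states. Lieb \cite{L} proved this and conjectured the same for a
spin $j$, where phase space is a sphere and coherent states have entropy
$2j/(2j+1)$.

Schupp \cite{S} proved the conjecture for $j=1$ and $j=3/2$, including the
case of equality. He represented a state by $2j$ points on the sphere,
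computed the entropy in terms of their distances, and estimated the
resulting expressions. Three methods are now known to work for all $j$.
Lieb and Solovej \cite{LS} proved a majorization theorem for a family of
quantum channels and obtained the inequality in the limit of infinite output
spin. Frank \cite{F} and Kulikov, Nicola, Ortega-Cerd\`a and Tilli
\cite{KNOT} applied the isoperimetric inequality to the level sets of $Q$,
following \cite{NT,K}, and showed that the minimizers are all coherent.
Most recently Zhang \cite{Z} treated every compact connected semisimple Lie
group. He takes a minimizing vector, computes second variations along the
generators of the group, and sums them by means of Casimir identities. For
the entropy this requires a separate estimate to justify differentiating at
the zeros of $Q$.

Here we prove the conjecture, with the case of equality, by a direct
computation. The Husimi function of a spin is the expectation of
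$X^{\ot 2j}$, where $X$ is a $2\times2$ projector of rank one. We let $X$ be
any positive $2\times 2$ matrix. These matrices form the forward light cone
of Minkowski space, and the expectation becomes a function $u(t,x)$ on the
cone with two properties:
\begin{equation}
\Box u=0,\qquad |\nabla u|\le \pd_t u .   \label{two}
\end{equation}
By the chain rule, $\Box(u\ln u)\ge0$. The average of $u\ln u$ over a sphere
on the boundary of the cone is therefore bounded above by an integral along
the time axis. The average is a multiple of the entropy, and on the axis
$u=t^{2j}$ for every state. This comparison is Lieb's inequality.

The proof needs one identity for Pauli matrices, the divergence theorem in a
ball, and two integrations in one variable. There is no minimizer to vary,
no reduction to pure states, no study of level sets and no limit of large
spin. The zeros of $Q$ need no attention, because we differentiate only
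inside the cone, where $u>0$.

The closest earlier work is \cite{Z}. The two properties (\ref{two}) are
forms of the Casimir identity and of the bound $|\la J\ra|\le j$ on the mean
spin, and Zhang uses both of these at a minimizer. The passage between
$2\times2$ matrices and Minkowski space is classical \cite{PR}, and so is
Poisson's method of spherical means \cite[\S2.4]{E}. What we believe to be
new is the use of the wave equation to compare the boundary of the cone with
its axis, and the resulting formula (\ref{formula}). No result of the works
cited is assumed below.

\section{Bloch coherent spin states}

Let $n=2j\ge1$. We realize the spin-$j$ representation $[j]$ as the space of
symmetric tensors in $(\C^2)^{\ot n}$. A density matrix $\rho$ on $[j]$ is
regarded as an operator on $(\C^2)^{\ot n}$ that vanishes on the orthogonal
complement of $[j]$. Thus $\rho U=U\rho=\rho$ for every permutation $U$ of
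the factors.

Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. For
$x\in\R^3$ the matrix $x\cdot\sigma$ has eigenvalues $\pm|x|$. If $F$
exchanges the two factors of $\C^2\ot\C^2$, then
\begin{equation}
\sum_{k=1}^3\sigma_k\ot\sigma_k=2F-\one ;  \label{flip}
\end{equation}
both sides equal $1$ on the triplet and $-3$ on the singlet.

A unit vector $\om\in\R^3$ determines, up to phases, a state $|\om\ra\in\C^2$
and a Bloch coherent state $|\Om\ra\in[j]$ by
\begin{equation}
|\om\ra\la\om|=\tfrac12(\one+\om\cdot\sigma),\qquad
|\Om\ra=|\om\ra^{\ot n}.  \label{coh}
\end{equation}
We call $\rho$ \emph{coherent} if it is the projector onto such a state.
With $d\Om$ the area element of the unit sphere and $0\ln0=0$, the Husimi
function and the Wehrl entropy are
\begin{equation}
Q(\om)=\la\Om|\rho|\Om\ra,\qquad
S_W(\rho)=-(n+1)\int\dOm\,Q\ln Q .
\end{equation}
If $\rho$ is coherent with direction $\om'$, then $Q=p^n$, where
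$p=\frac12(1+\om\cdot\om')$ is uniformly distributed in $[0,1]$. So for
every continuous function $\Phi$,
\begin{equation}
\int\dOm\,\Phi(Q)=\int_0^1dp\,\Phi(p^n)\qquad\mbox{($\rho$ coherent).}
\label{value}
\end{equation}
In particular a coherent state has
$S_W=-(n+1)\int_0^1dp\,p^n\ln p^n=n/(n+1)$.

Coherent states can be recognized from the mean spin
$m=\la J\ra/j=\tr\rho\,(\sigma\ot\one^{\ot(n-1)})\in\R^3$:
\begin{equation}
|m|\le1,\quad\mbox{and $|m|=1$ only if $\rho$ is coherent.} \label{mean}
\end{equation}
Indeed, the projector $|\om\ra\la\om|$ acting on any one factor has
expectation $\frac12(1+\om\cdot m)$, and this is at most $1$ for every $\om$.
If $|m|=1$ and $\om=m$, all $n$ of these projectors have expectation $1$.
The range of $\rho$ then lies in the intersection of their ranges, which is
spanned by $|\om\ra^{\ot n}$.

The statement to be proved is the following. Its cases $j=1$ and $j=3/2$ are
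the main result of \cite{S}.

\begin{thm}[\rm Lieb's conjecture] \label{main}
For every $j=\frac12,1,\frac32,\ldots$ and every density matrix $\rho$ on
$[j]$,
\begin{equation}
S_W(\rho)\ge\frac{2j}{2j+1},
\end{equation}
and equality holds exactly when $\rho$ is coherent.
\end{thm}

\section{Proof of Lieb's conjecture for all spin}

For $(t,x)\in\R\times\R^3$ define the real polynomial
\begin{equation}
u(t,x)=\tr\rho\,X^{\ot n},\qquad X=t\one+x\cdot\sigma .
\end{equation}
The eigenvalues of $X$ are $a=t+|x|$ and $b=t-|x|$. In the cone
$K=\{t>|x|\}$ they are positive, and so
\begin{equation}
0<b^n\le u\le a^n . \label{range}
\end{equation}
From $\tr\rho=1$ and (\ref{coh}) we read off
\begin{equation}
u(t,0)=t^n,\qquad u(\tfrac12,\tfrac12\om)=Q(\om). \label{data}
\end{equation}
We write $\nabla$ and $\Delta$ for the gradient and the Laplacian in $x$, and
put
\begin{equation}
\Box=\pd_t^2-\Delta,\qquad \Gamma=(\pd_tu)^2-|\nabla u|^2 .
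\end{equation}

\begin{lemma} \label{wave}
The function $u$ satisfies $\Box u=0$, and in the cone $K$
\begin{equation}
\Gamma\ge n^2\,b^{2n-2}\,(1-|m|^2)\ge0 . \label{timelike}
\end{equation}
\end{lemma}

\noindent\emph{Remark:} A coherent state gives the plane wave
$u=(t+\om'\cdot x)^n$, with $\Gamma=0$. The spin-1 state $|1,0\ra$ gives
$u=t^2+x_1^2+x_2^2-x_3^2$, with $\Gamma=4ab$.

\medskip
\noindent{\sc Proof}: Since $\rho$ is invariant under permutations, we may
move the differentiated factors of $X^{\ot n}$ to the front. For $n\ge2$,
(\ref{flip}) gives
\begin{equation}
\Box u=n(n-1)\tr\rho\,\Bigl(\bigl(\one-\textstyle\sum_k\sigma_k\ot\sigma_k
\bigr)\ot X^{\ot(n-2)}\Bigr)=0,
\end{equation}
because the inner bracket is $2(\one-F)$ and $\rho F=\rho$. For $n=1$ the
function $u$ is linear.

Next let $e\in\R^3$ be a unit vector. In $K$ we have
$\one\pm e\cdot\sigma\ge0$ and $X^{\ot(n-1)}\ge b^{n-1}\one$, hence
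\begin{equation}
\pd_tu\pm e\cdot\nabla u
=n\tr\rho\,\bigl((\one\pm e\cdot\sigma)\ot X^{\ot(n-1)}\bigr)
\ge n\,b^{n-1}(1\pm e\cdot m)\ge0 .
\end{equation}
Choose $e$ with $e\cdot\nabla u=|\nabla u|$, multiply the two inequalities,
and use $|e\cdot m|\le|m|\le1$.$\blob$

\medskip
For a function $v(t,x)$ let
\begin{equation}
\overline v(a,b)=\int\dOm\;v\Bigl(\frac{a+b}2,\frac{a-b}2\,\om\Bigr)
\end{equation}
be its average over the sphere on which $X$ has eigenvalues $a\ge b$. The
next lemma is the usual reduction of the wave equation to one space
dimension.

\begin{lemma} \label{means}
If $v\in C^2(K)$ and $0<\ep<1$, then
\begin{equation}
(1-\ep)\,\overline v(1,\ep)=\int_\ep^1da\,v(a,0)
-\frac14\int_\ep^1da\int_\ep^adb\,(a-b)\,\overline{\Box v}(a,b).
\label{darboux}
\end{equation}
\end{lemma}

\noindent{\sc Proof}: Put $t=(a+b)/2$, $r=(a-b)/2$ and
$w=(a-b)\overline v=2r\overline v$. The divergence theorem in the ball of
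radius $r$ gives $\pd_r(r^2\pd_r\overline v)=r^2\,\overline{\Delta v}$, that
is, $\pd_r^2w=2r\,\overline{\Delta v}$. Therefore
\begin{equation}
\pd_b\pd_aw=\tfrac14(\pd_t^2-\pd_r^2)w=\tfrac14(a-b)\,\overline{\Box v}.
\end{equation}
On the diagonal $b=a$ we have $w=0$ and $\pd_aw=v(a,0)$. Integrating in $b$
from $\ep$ to $a$,
\begin{equation}
\pd_aw(a,\ep)=v(a,0)-\frac14\int_\ep^adb\,(a-b)\,\overline{\Box v}(a,b).
\end{equation}
Now integrate in $a$ from $\ep$ to $1$ and use $w(\ep,\ep)=0$.$\blob$

\begin{thm} \label{identity}
Let $\Phi$ be continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, with
$\Phi''\ge0$ on $(0,1]$. For every density matrix $\rho$ on $[j]$,
\begin{equation}
\int_0^1\!dp\,\Phi(p^n)-\int\!\dOm\,\Phi(Q)
=\frac14\int_0^1\!da\int_0^a\!db\,(a-b)\,\overline{\Phi''(u)\,\Gamma}\;\ge0 .
\label{formula}
\end{equation}
If $\Phi''>0$ on $(0,1]$, this quantity is zero exactly when $\rho$ is
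coherent.
\end{thm}

\noindent{\sc Proof}: By (\ref{range}), $v=\Phi(u)$ is $C^2$ in $K$ and
continuous on its closure. By lemma~\ref{wave},
\begin{equation}
\Box v=\Phi'(u)\,\Box u+\Phi''(u)\,\Gamma=\Phi''(u)\,\Gamma ,
\end{equation}
which is non-negative for $0<b\le a\le1$. Let $\ep\to0$ in (\ref{darboux}).
By (\ref{data}) and continuity, the left side tends to $\int\dOm\,\Phi(Q)$
and the first term on the right tends to $\int_0^1da\,\Phi(a^n)$. The double
integral converges monotonically. This proves (\ref{formula}).

For coherent $\rho$ the left side of (\ref{formula}) is zero by
(\ref{value}). For any other $\rho$, (\ref{mean}) and (\ref{timelike}) give
$\Gamma>0$ throughout $K$, so the right side is positive if
$\Phi''>0$.$\blob$

\medskip
\noindent{\sc Proof of theorem~\ref{main}}: Take $\Phi(y)=y\ln y$, for which
$\Phi''(y)=1/y>0$, and multiply (\ref{formula}) by $n+1$:
\begin{equation}
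S_W(\rho)-\frac{n}{n+1}
=\frac{n+1}4\int_0^1da\int_0^adb\,(a-b)\,\overline{\Gamma/u}\;\ge0,
\label{entropy}
\end{equation}
with equality exactly for coherent $\rho$.$\blob$

\section{Further inequalities}

Nothing in theorem~\ref{identity} is special to the logarithm. Powers give
the generalized form of Lieb's conjecture, which was proved in \cite{S} for
integer $s$ and is known in full from \cite{LS,F,KNOT}.

\begin{cor}[\rm powers]
For real $s>1$ and every density matrix on $[j]$,
\begin{equation}
(2js+1)\int\dOm\,Q^s\le1 .
\end{equation}
For $0<s<1$ the inequality is reversed. In both cases equality holds exactly
for coherent states.
\end{cor}

\noindent{\sc Proof}: Apply theorem~\ref{identity} to $\Phi(y)=y^s$ if $s>1$
and to $\Phi(y)=-y^s$ if $s<1$.$\blob$

\begin{cor}[\rm Lieb--Solovej \cite{LS}]
For every continuous convex function $\Phi$ on $[0,1]$ and every density
matrix on $[j]$,
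\begin{equation}
\int\dOm\,\Phi(Q)\le\int_0^1dp\,\Phi(p^{2j}).
\end{equation}
\end{cor}

\noindent{\sc Proof}: The Bernstein polynomials of $\Phi$ are convex on
$[0,1]$ and converge to $\Phi$ uniformly there. Apply
theorem~\ref{identity} to each of them.$\blob$

\medskip
The bounds already proved also give an explicit remainder for the entropy.

\begin{cor}[\rm remainder]
For every density matrix on $[j]$,
\begin{equation}
S_W(\rho)\ge\frac{2j}{2j+1}
+\frac{j}{4(4j-1)}\Bigl(1-\frac{|\la J\ra|^2}{j^2}\Bigr).
\end{equation}
\end{cor}

\noindent\emph{Remark:} The constant exceeds $1/16$ for all $j$; we do not
claim that it is optimal. Stability in terms of the distance to the set of
coherent states is studied in \cite{GO,NRT}.

\medskip
\noindent{\sc Proof}: By (\ref{range}) and (\ref{timelike}),
$\Gamma/u\ge n^2a^{-n}b^{2n-2}(1-|m|^2)$. Insert this in (\ref{entropy}) and
use
\begin{equation}
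\int_0^1da\,a^{-n}\int_0^adb\,(a-b)\,b^{2n-2}=\frac1{2n(2n-1)(n+1)} .
\end{equation}
The coefficient of $1-|m|^2$ is then $n/(8(2n-1))$.$\blob$

\medskip
Our argument concerns the Husimi function of a single spin. It does not
replace the theorem on quantum channels in \cite{LS}, or the treatment of
general compact groups in \cite{Z}. It would be interesting to know which of
those groups admit a formula like (\ref{formula}).

\begin{thebibliography}{99}

\bibitem{W} A.~Wehrl, On the relation between classical and
quantum-mechanical entropy, Rep.\ Math.\ Phys.\ {\bf 16} (1979), 353--358.

\bibitem{L} E.~H.~Lieb, Proof of an entropy conjecture of Wehrl,
Commun.\ Math.\ Phys.\ {\bf 62} (1978), 35--41.

\bibitem{S} P.~Schupp, On Lieb's conjecture for the Wehrl entropy of Bloch
coherent states, Commun.\ Math.\ Phys.\ {\bf 207} (1999), 481--493;
arXiv:math-ph/9902017.

\bibitem{LS} E.~H.~Lieb and J.~P.~Solovej, Proof of an entropy conjecture
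for Bloch coherent spin states and its generalizations, Acta Math.\
{\bf 212} (2014), 379--398.

\bibitem{F} R.~L.~Frank, Sharp inequalities for coherent states and their
optimizers, Adv.\ Nonlinear Stud.\ {\bf 23} (2023); arXiv:2210.14798.

\bibitem{KNOT} A.~Kulikov, F.~Nicola, J.~Ortega-Cerd\`a and P.~Tilli,
A monotonicity theorem for subharmonic functions on manifolds,
arXiv:2212.14008.

\bibitem{NT} F.~Nicola and P.~Tilli, The Faber--Krahn inequality for the
short-time Fourier transform, Invent.\ Math.\ {\bf 230} (2022), 1--30.

\bibitem{K} A.~Kulikov, Functionals with extrema at reproducing kernels,
Geom.\ Funct.\ Anal.\ {\bf 32} (2022), 938--949.

\bibitem{Z} H.~Zhang, Wehrl-type entropy problem for compact connected
semisimple Lie groups, arXiv:2609.18919.

\bibitem{PR} R.~Penrose and W.~Rindler, \emph{Spinors and Space-Time},
vol.~1, Cambridge University Press, 1984.

\bibitem{E} L.~C.~Evans, \emph{Partial Differential Equations}, 2nd ed.,
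American Mathematical Society, 2010.

\bibitem{GO} M.~\'A.~Garc\'{\i}a-Ferrero and J.~Ortega-Cerd\`a, Stability of
the concentration inequality on polynomials, Commun.\ Math.\ Phys.\
{\bf 406} (2025), 112.

\bibitem{NRT} F.~Nicola, F.~Riccardi and P.~Tilli, An elementary approach to
Wehrl-type entropy bounds in quantitative form, arXiv:2512.04245.

\end{thebibliography}
\end{document}
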